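\documentclass{amsart}
\usepackage{amssymb,amsmath,bm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sym}{\textup{sym}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\Inj}{\textup{Inj}}
\newcommand{\px}{\mathsf{x}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\pu}{\mathsf{u}}
\newcommand{\pv}{\mathsf{v}}
\newcommand{\pw}{\mathsf{w}}
\newcommand{\pg}{\mathsf{g}}
\newcommand{\pd}{\mathsf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Symmetric Sums of Squares via a Matrix Square Root]
{Symmetric Sums of Squares and Flags\\ via a Matrix Square Root}
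\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raymond, Saunderson, Singh and Thomas showed that a symmetric sum of squares of
polynomials of degree at most $d$ on the $k$-subset hypercube has a certificate
that is built from Razborov's flags and whose size is independent of the number of
variables. We give a short proof that uses no representation theory. The rows of the
square root of an invariant Gram matrix are indexed by monomials, and each row
inherits the symmetries of its monomial. This makes it a combination of flag
polynomials.

Our certificates use flags on at most $kd$ vertices. If all flags within a square
must have the same labeled part, as is customary in flag algebras, we use $2kd$
vertices and prove that fewer do not suffice. This corrects the value $kd$
originally stated for these restricted certificates.
\end{abstract}

\maketitle

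\section{Introduction}

Many inequalities in extremal combinatorics assert that a polynomial in the edge
indicators of a graph on $[n]$ is non-negative. Such a polynomial is usually
unchanged when the vertices are renamed, and one would like a sum of squares (sos)
proof of the inequality whose size does not grow with $n$. The main theorem of
Raymond, Saunderson, Singh and Thomas~\cite{RSST} says that every sos proof of bounded
degree can be compressed in this way, and that the flags of Razborov~\cite{Razborov}
are the only building blocks required. In this paper we derive their theorem from one
fact of linear algebra: the square root of a positive semidefinite (psd) matrix $Q$
commutes with every matrix that commutes with $Q$.

We first fix some notation. Let $n\geq k\geq 1$ and $d\geq 1$. By a \emph{graph} we
mean a $k$-uniform hypergraph, and we identify a graph on $[n]$ with its set of
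edges. These graphs are the points of the hypercube
$\cV_{n,k}=\{0,1\}^{\binom{n}{k}}$, which has a coordinate $\px_e$ for each
$k$-subset $e$ of $[n]$. All polynomials are regarded as functions on $\cV_{n,k}$.
For a graph $m$, put $\px^m:=\prod_{e\in m}\px_e$. Let $\cM$ be the set of graphs on
$[n]$ with at most $d$ edges, so that the monomials $\px^m$ with $m\in\cM$ form a
basis of the space $V$ of polynomials of degree at most $d$. A polynomial is
\emph{$d$-sos} if it is a sum of squares of elements of $V$. The symmetric group
$\fS_n$ acts by $\fs\cdot\px^m=\px^{\fs(m)}$, and the polynomials it fixes are called
\emph{symmetric}. We write $\sym$ for the average over $\fS_n$ and $\sym_{\fH}$ for
the average over a subgroup $\fH$. Both are applied to matrices entrywise.

The proof in \cite{RSST} starts from the block diagonalization of Gatermann and
Parrilo~\cite{GP}. It identifies each multiplicity space of $V$ with a space of
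vectors fixed by the row group of a tableau, uses Young's rule to bound the number of
partitions that occur, and reaches flags through hook tableaux and a M\"obius
transformation. Later treatments also rely on representation theory.
Potechin~\cite[Section~4]{Potechin} proves a reduction to squares that are symmetric
in all but a few indices, which he describes as essentially a consequence of
\cite[Corollary~2.6]{RSST}. Levin and Chandrasekaran~\cite[Theorem~1.12]{LC} obtain
descriptions of constant size for these sos cones from representation stability.

Square roots of psd matrices have been used before to produce families of functions
that are permuted by a group. Braun et al.~\cite[Lemma~2.3]{Braun} do this for
symmetric semidefinite programs (SDPs). De las Cuevas, Klingler and
Netzer~\cite[Theorem~32(i)]{DKN} do it for invariant sos polynomials, and our
Lemma~\ref{lem:root} is their argument in the present setting. What we add is the
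observation that, because the family is indexed by monomials and monomials have large
stabilizers, this argument can replace all of the representation theory above. We have
not seen this observation in the literature.

\subsection{Our results}
Let $\pp$ be symmetric and $d$-sos. We prove the following three statements, for all
$n$, $k$ and $d$.
\begin{enumerate}
\item The polynomial $\pp$ has a certificate given by a psd matrix whose size is
bounded in terms of $k$ and $d$ alone (Theorem~\ref{thm:succinct}).
\item Such a certificate can be built from flags on at most $kd$ vertices
(Theorem~\ref{thm:small}).
\item The polynomial $\pp$ is a \emph{flag sos}, in the restricted sense that each
square involves one intersection type, with flags on at most $2kd$ vertices
(Theorem~\ref{thm:flagsos}).
\end{enumerate}

The constant in (3) is not the one in \cite[Theorem~4.9]{RSST}, which claims $2d$
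for $k=2$; the value $kd$ is claimed for general $k$ in \cite[Section~7]{RSST}. (We
refer throughout to the arXiv version.) \emph{With that constant the statement is
false.} Whenever $n\geq 2kd$, we exhibit a symmetric $d$-sos polynomial that is not a
flag sos with flags on fewer than $2kd$ vertices (Theorem~\ref{thm:sharp}). Hence (3)
is the strongest true form of the statement. The discrepancy arises in the proof of
\cite[Theorem~3.18]{RSST}. The flag attached there to a monomial is counted as having
only the vertices that the monomial covers, but it must also contain the labeled
vertices that the monomial misses. Statement (2) shows that the bound $kd$ does hold
when each flag carries only the labels it uses.

\subsection{Organization of the paper}
Section~\ref{sec:succinct} contains the square root argument and the proof of (1). We
introduce flags and deduce (2) in Section~\ref{sec:flags}, and we deduce (3) in
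Section~\ref{sec:flagsos}. These three sections quote no outside results.
Section~\ref{sec:example} gives the example showing that $2kd$ is optimal, and
Section~\ref{sec:discussion} collects some closing remarks. Appendix~\ref{app:GP},
on which nothing else depends, recovers the certificates of \cite{RSST} that are
indexed by partitions.

\section{Succinct certificates for symmetric polynomials}\label{sec:succinct}

In this section we write a symmetric sos as a sum of squares that are permuted in the
same way as the monomials. We then keep one square from each orbit.

\subsection{The square root of an invariant Gram matrix}

\begin{lemma}\label{lem:root}
If $\pp$ is symmetric and $d$-sos, then there are polynomials $\pq_m\in V$, indexed
by $m\in\cM$, such that
\[
\pp=\sum_{m\in\cM}\pq_m^2
\qquad\text{and}\qquad
\fs\cdot\pq_m=\pq_{\fs(m)}\quad\text{for all }\fs\in\fS_n .
\]
\end{lemma}

\begin{proof}
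Let $\bm{\pv}=(\px^m)_{m\in\cM}$ and write $\pp=\bm{\pv}^\top Q\bm{\pv}$ with $Q$
psd. Let $P_\fs$ be the matrix by which $\fs$ permutes $\cM$. Then
$\pp=\fs\cdot\pp=\bm{\pv}^\top P_\fs QP_\fs^\top\bm{\pv}$, so after averaging over
$\fs$ we may assume that $Q$ commutes with every $P_\fs$. The psd square root $B$ of
$Q$ is a polynomial in $Q$, so it also commutes with every $P_\fs$. That is,
$B_{\fs(m),\fs(m')}=B_{m,m'}$. Put $\pq_m:=\sum_{m'}B_{m,m'}\px^{m'}$. Then
$\sum_m\pq_m^2=\bm{\pv}^\top B^2\bm{\pv}=\pp$, and
\[
\fs\cdot\pq_m=\sum_{m'}B_{\fs(m),\fs(m')}\,\px^{\fs(m')}=\pq_{\fs(m)}.\qedhere
\]
\end{proof}

\subsection{Symmetry-reduction via stabilizers}
For the rest of the paper, set
\[
t:=\min(kd,n),\qquad f:=\min(2kd,n).
\]
Let $\fH\subseteq\fS_n$ be the subgroup that fixes each of $1,\ldots,t$, and let $W$
be the space of elements of $V$ that are fixed by $\fH$. Let $N$ be the number of
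graphs on $[2kd]$ with at most $d$ edges. This number does not involve $n$.

\begin{theorem}\label{thm:succinct}
The space $W$ is spanned by the at most $N$ polynomials $\sym_{\fH}(\px^m)$, where
$m\in\cM$ has all its edges inside $[f]$. If $\pp$ is symmetric and $d$-sos, then
\begin{equation}\label{eq:orbits}
\pp=\sum_i\sym(\pw_i^2)\qquad\text{for some }\pw_i\in W .
\end{equation}
Consequently, for any vector $\bm{\pw}$ of polynomials whose span contains $W$, there
is a psd matrix $R$ with $\pp=\tr\big(R\,\sym(\bm{\pw}\bm{\pw}^\top)\big)$.
\end{theorem}

\begin{proof}
Since $\sym_{\fH}$ maps $V$ onto $W$, the polynomials $\sym_{\fH}(\px^m)$ with
$m\in\cM$ span $W$. Each $m\in\cM$ covers at most $\min(kd,n-t)=f-t$ vertices outside
$[t]$. So an element of $\fH$ moves $m$ inside $[f]$, and this does not change
$\sym_{\fH}(\px^m)$.

Each $m\in\cM$ covers at most $t$ vertices in all. So each $\fS_n$-orbit
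$\mathcal{O}_i$ in $\cM$ contains a graph $m_i$ with all its edges inside $[t]$. The
group $\fH$ fixes $m_i$, and hence it fixes the polynomial $\pq_{m_i}$ of
Lemma~\ref{lem:root}. Moreover,
$\sum_{m\in\mathcal{O}_i}\pq_m^2=|\mathcal{O}_i|\,\sym(\pq_{m_i}^2)$. Thus
\eqref{eq:orbits} holds with $\pw_i=|\mathcal{O}_i|^{1/2}\pq_{m_i}$. For the last
claim, write $\pw_i=c_i^\top\bm{\pw}$ and take $R=\sum_ic_ic_i^\top$.
\end{proof}

\section{Spanning sets from flags}\label{sec:flags}

By Theorem~\ref{thm:succinct}, every spanning set for $W$ gives a family of
certificates. We now recall the two kinds of flag polynomials from \cite{RSST} and
use the first kind to span $W$.

\begin{definition}
A \emph{flag} $F$ is a graph on a vertex set $V(F)$ in which $\ell\geq0$ distinct
vertices carry the labels $1,\ldots,\ell$. Its \emph{size} is $|V(F)|$, and its
\emph{intersection type} is the labeled graph induced on the labeled vertices. For an
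injection $\Theta\colon[\ell]\to[n]$, let $\Inj_\Theta$ be the set of injections
$h\colon V(F)\to[n]$ that send the vertex labeled $i$ to $\Theta(i)$ for every $i$.
Define
\[
\pg_F^\Theta:=\sum_{h\in\Inj_\Theta}\ \prod_{e\in F}\px_{h(e)},
\qquad
\pd_F^\Theta:=\sum_{h\in\Inj_\Theta}\ \prod_{e\in F}\px_{h(e)}
\prod_{e\in\binom{V(F)}{k}\setminus F}(1-\px_{h(e)}).
\]
\end{definition}

These polynomials count copies and induced copies of $F$ rooted at $\Theta$. They
depend only on $\Theta$ and on the isomorphism class of the flag. Also
$\fs\cdot\pg_F^\Theta=\pg_F^{\fs\circ\Theta}$ and
$\fs\cdot\pd_F^\Theta=\pd_F^{\fs\circ\Theta}$.

Let $\bm{\pg}$ be the vector of all distinct polynomials $\pg_F^\Theta$ in which $F$
has at most $d$ edges and no isolated vertices, and $\Theta$ takes its values in
$[t]$. The empty flag is allowed and gives the constant $1$. All these flags have
size at most $kd$, so the length of $\bm{\pg}$ is bounded in terms of $k$ and $d$.

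\begin{theorem}\label{thm:small}
A polynomial $\pp$ is symmetric and $d$-sos if and only if
$\pp=\tr\big(R\,\sym(\bm{\pg}\bm{\pg}^\top)\big)$ for some psd matrix $R$.
\end{theorem}

\begin{proof}
The entries of $\bm{\pg}$ lie in $W\subseteq V$, which gives the ``if'' direction. For
the converse, by Theorem~\ref{thm:succinct} it suffices to show that they span each
$\sym_{\fH}(\px^m)$ with $m\in\cM$. We use induction on the number $j$ of vertices
outside $[t]$ that $m$ covers. View $m$ as a flag $F$ on the vertices it covers, with
those in $[t]$ labeled, and let $\Theta$ send each label to the vertex carrying it.
Then
\[
\pg_F^\Theta=\sym_{\fH}(\pg_F^\Theta)=\sum_{h\in\Inj_\Theta}\sym_{\fH}(\px^{h(m)}).
\]
If $h$ sends all $j$ unlabeled vertices outside $[t]$, as the inclusion does, then
its term equals $\sym_{\fH}(\px^m)$. Every other term is in the span of $\bm{\pg}$ by
induction; for $j=0$ there are no other terms.
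\end{proof}

\section{Flag sums of squares}\label{sec:flagsos}

A square in Theorem~\ref{thm:small} may combine flags with different labeled parts.
The certificates used in flag algebras do not allow this, and are formalized as
follows in \cite[Definition~4.8]{RSST}.

\begin{definition}
For an intersection type $T$ and an integer $j$, let $\bm{\pd}^{\Theta,T,j}$ list the
polynomials $\pd_F^\Theta$ as $F$ runs over the isomorphism classes of flags of type
$T$ and size $j$. A \emph{flag sos} is a finite sum
\[
\sum_{T,j}\tr\Big(R_{T,j}\,
\EE_\Theta\big[\bm{\pd}^{\Theta,T,j}(\bm{\pd}^{\Theta,T,j})^\top\big]\Big),
\]
where each $R_{T,j}$ is psd and $\Theta$ is a uniformly random injection from the
labels of $T$ to $[n]$. It is a \emph{$J$-flag sos} if only sizes $j\leq J$ occur.
\end{definition}

\begin{theorem}\label{thm:flagsos}
Every symmetric $d$-sos polynomial $\pp$ is a $2kd$-flag sos. Only flags of size $f$
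with $t$ labels are needed, so the number and the sizes of the matrices are bounded
in terms of $k$ and $d$.
\end{theorem}

\begin{proof}
View each graph $F$ on $[f]$ as a flag whose labeled vertices are $1,\ldots,t$, and
let $\iota\colon[t]\to[n]$ be the inclusion. Let $\delta_F$ be the indicator function
of the graphs on $[n]$ that induce exactly $F$ on $[f]$. By definition,
$\pd_F^\iota$ is a positive multiple of $\sym_{\fH}(\delta_F)$. If $m$ has all its
edges inside $[f]$, then $\px^m=\sum_{F\supseteq m}\delta_F$. So, by
Theorem~\ref{thm:succinct}, the span of the $\pd_F^\iota$ contains $W$.

We can therefore write each $\pw_i$ in \eqref{eq:orbits} as $\sum_T\pw_{i,T}$, where
$T$ runs over the graphs on $[t]$ and $\pw_{i,T}=c_{i,T}^\top\,\bm{\pd}^{\iota,T,f}$
for a real vector $c_{i,T}$. The function $\pw_{i,T}$ vanishes on every graph that
does not induce $T$ on $[t]$. Hence $\pw_i^2=\sum_T\pw_{i,T}^2$. Finally,
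$\fs\circ\iota$ is a uniformly random injection when $\fs$ is uniform in $\fS_n$, so
\[
\pp=\sum_{i,T}\sym(\pw_{i,T}^2)
=\sum_{i,T}\EE_\Theta\big[(c_{i,T}^\top\,\bm{\pd}^{\Theta,T,f})^2\big].
\]
This is a flag sos with $R_{T,f}=\sum_ic_{i,T}c_{i,T}^\top$.
\end{proof}

\section{An example needing flags of size $2kd$}\label{sec:example}

We now show that the flag size in Theorem~\ref{thm:flagsos} cannot be lowered. The
failure of the value $kd$ can be seen by hand in the smallest case.

\begin{example}
Let $k=2$, $d=1$, $n\geq4$ and
$\pp=\sym\big((\px_{13}-\px_{14}-\px_{23}+\px_{24})^2\big)$. In the square-free
expansion of $\pp$, the coefficient of $\px_{13}\px_{14}$ is negative. A $2$-flag sos
is a sum of terms $(\alpha+\beta\mathsf{s})^2$ with $\alpha,\beta\in\RR$, where
$\mathsf{s}$ is the number of edges, the degree of a vertex, or a single variable. In
each such term the coefficient of $\px_{13}\px_{14}$ is $0$ or $2\beta^2$. So $\pp$ is
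symmetric and $1$-sos, but it is not a $2$-flag sos.
\end{example}

For the general case we evaluate on cliques, which reduces the question to counting
the roots of a univariate polynomial. The product of differences below comes from
Blekherman's description of symmetric sums of squares for $k=1$, presented in
\cite{LPWY}. A related reduction to univariate polynomials appears in \cite{KLM}.

\begin{theorem}\label{thm:sharp}
If $n\geq2kd$, then there is a symmetric $d$-sos polynomial on $\cV_{n,k}$ that is
not a $(2kd-1)$-flag sos.
\end{theorem}

\begin{proof}
Put $r=kd$, and divide the $r$ pairs $\{1,2\},\ldots,\{2r-1,2r\}$ into $d$ groups of
$k$ pairs. To each group attach the linear form $\sum_e(-1)^{o(e)}\px_e$, where $e$
runs over the sets consisting of one element from each pair in the group, and $o(e)$
is the number of odd elements of $e$. Let $\pu$ be the product of these $d$ forms.
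Then $\pp:=\sym(\pu^2)$ is symmetric and $d$-sos.

For $S\subseteq[n]$ with indicator vector $y$, let $K_S$ be the graph formed by all
$k$-subsets of $S$. Since $\px_e(K_S)=\prod_{i\in e}y_i$, we have
$\pu(K_S)=\prod_{i=1}^r(y_{2i}-y_{2i-1})$. This is non-zero exactly when $S$ contains
precisely one element of each pair. Hence
\begin{equation}\label{eq:zeros}
\pp(K_S)\neq0\quad\Longleftrightarrow\quad r\leq|S|\leq n-r .
\end{equation}

Suppose that $\pp$ is a $(2r-1)$-flag sos. Factoring the psd matrices and expanding
the expectations writes $\pp$ as a sum of squares $\pq^2$, where each $\pq$ is a
linear combination of polynomials $\pd_F^\Theta$ with a common $\Theta$ and a common
size $j<2r$. Fix a set $S_0$ of size $r$. By \eqref{eq:zeros}, one of these $\pq$ is
non-zero at $K_{S_0}$. Let $L$ be the image of its $\Theta$, and put
$a=|L\cap S_0|\leq r$ and $b=|L\setminus S_0|\leq n-r$.

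Consider the sets $S$ with $S\cap L=S_0\cap L$. Their sizes $s$ take all integer
values from $a$ to $n-b$. The term of $\pd_F^\Theta(K_S)$ indexed by $h$ depends only
on which of the $j-a-b$ unlabeled vertices $h$ sends into $S$. A given set of $i$
unlabeled vertices arises in this way from
\[
(s-a)_i\,(n-b-s)_{j-a-b-i}
\]
injections $h$, where $(z)_i=z(z-1)\cdots(z-i+1)$. So $\pq(K_S)=\varphi(s)$ for a
polynomial $\varphi$ of degree at most $j-a-b<2r-a-b$, and $\varphi(r)\neq0$.

On the other hand, $\pq$ vanishes wherever $\pp$ does. By \eqref{eq:zeros}, $\varphi$
vanishes at all integers $s$ with $a\leq s<r$ or $n-r<s\leq n-b$. These are at least
$(r-a)+(r-b)$ distinct roots, which is a contradiction.
\end{proof}

\section{Summary and Discussion}\label{sec:discussion}

The upper bounds above come from three steps.
\begin{enumerate}
\item Take the square root of an invariant Gram matrix of $\pp$.
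\item Keep one row for each isomorphism class of graphs with at most $d$ edges. This
row can be chosen symmetric in all vertices outside $[t]$.
\item Expand each such row in flag polynomials rooted in $[t]$.
\end{enumerate}

Theorem~\ref{thm:small} is an exact SDP description of the cone of symmetric $d$-sos
polynomials. Both sides of its identity are symmetric of degree at most $2d$, so one
linear equation for each isomorphism class of graphs with at most $2d$ edges is
enough. The size of the matrix and the number of equations are therefore both bounded
independently of $n$.

The certificates also exist over any $\fS_n$-invariant subset $X$ of $\cV_{n,k}$,
such as the graphs that avoid a given subgraph. Indeed, suppose that $\pp$ is
symmetric and agrees on $X$ with a $d$-sos polynomial $\pp'$. Then it agrees on $X$
with $\sym(\pp')$, to which Theorems~\ref{thm:succinct}, \ref{thm:small}
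and~\ref{thm:flagsos} apply.

Representation theory remains useful for splitting the SDP into smaller blocks. That
refinement also follows from Lemma~\ref{lem:root}, as we show in
Appendix~\ref{app:GP}.

\appendix

\section{Certificates indexed by partitions}\label{app:GP}

Here we recover the Gatermann--Parrilo form of the certificate given in
\cite[Theorem~2.8]{RSST}, together with the bounds on its size. We use two textbook
facts \cite[Chapter~2]{Sagan}. First, the irreducible real $\fS_n$-modules are the
Specht modules $S_\lambda$ for $\lambda\vdash n$. Second, by Young's rule and
Frobenius reciprocity, the row group of a tableau of shape $\mu$ fixes a non-zero
vector of $S_\lambda$ if $\mu=\lambda$, and fixes no non-zero vector if
$\mu_1>\lambda_1$.

For each $\lambda\vdash n$, choose a tableau $\tau_\lambda$ of shape $\lambda$. Let
$W_\lambda$ consist of the vectors in the $\lambda$-isotypic component of $V$ that are
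fixed by the row group of $\tau_\lambda$. Put
$\Lambda=\{\lambda\vdash n:\lambda_1\geq n-t\}$. Deleting the first part shows that
$|\Lambda|$ is at most the total number of partitions of $0,1,\ldots,kd$.

\begin{proposition}
We have $W_\lambda=0$ for $\lambda\notin\Lambda$, and $\dim W_\lambda\leq N$ for
$\lambda\in\Lambda$. Let $\bm{\pw}_\lambda$ be any vector of polynomials whose span
contains $W_\lambda$. If $\pp$ is symmetric and $d$-sos, then there are psd matrices
$R_\lambda$ such that
\[
\pp=\sum_{\lambda\in\Lambda}
\tr\big(R_\lambda\,\sym(\bm{\pw}_\lambda\bm{\pw}_\lambda^\top)\big).
\]
\end{proposition}

\begin{proof}
Give $V$ the invariant inner product in which the monomials are orthonormal, and
split $V$ into an orthogonal sum of irreducible submodules. Let $U\cong S_\lambda$ be
one of them. Some monomial has a non-zero projection to $U$, and after applying a
permutation we may assume that this monomial is fixed by $\fH$. So $\fH$ fixes a
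non-zero vector of $U$. If $t<n$, then $\fH$ is a row group of shape $(n-t,1^t)$, and
it follows that $\lambda\in\Lambda$. If $t=n$, this holds trivially. For
$\lambda\in\Lambda$, the row group of $\tau_\lambda$ contains a conjugate of $\fH$, so
$\dim W_\lambda\leq\dim W\leq N$.

By Lemma~\ref{lem:root}, the linear map $\beta\colon V\to V$ with
$\beta(\px^m)=\pq_m$ commutes with $\fS_n$. The sum $\sum_b\beta(b)^2$ is the same for
all orthonormal bases $\{b\}$ of $V$, so it equals $\pp$. We take a union of
orthonormal bases of the summands $U$.

In $U\cong S_\lambda$, choose a unit vector $u$ fixed by the row group of
$\tau_\lambda$. The average over $\fs$ of the orthogonal projections onto the lines
$\RR(\fs\cdot u)$ is a self-adjoint operator on $U$ of trace one that commutes with
$\fS_n$. Its eigenspaces are submodules, so it equals $\mathrm{Id}/\dim U$. In other
words, the sum of $b\otimes b$ over the basis of $U$ equals
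$(\dim U)\,\sym(u\otimes u)$. Applying the map
$b\otimes b'\mapsto\beta(b)\beta(b')$ shows that $U$ contributes
$(\dim U)\,\sym(\beta(u)^2)$ to $\pp$. Since $\beta$ commutes with $\fS_n$, we have
$\beta(u)\in W_\lambda$, so $\beta(u)=c_U^\top\bm{\pw}_\lambda$ for a real vector
$c_U$. Now take $R_\lambda=\sum_{U\cong S_\lambda}(\dim U)\,c_Uc_U^\top$.
\end{proof}

\end{document}
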